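\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:stronger}}
\DeclareMathOperator{\tw}{tw}
\newcommand{\cP}{\mathcal P}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof that Treewidth is Polynomial in Maximum Degree
on Graphs Excluding a Planar Induced Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The induced minors of a graph are the graphs obtained from its induced subgraphs by contracting edges.
  Bonnet, Hodor, Korhonen, and Masa\v{r}\'ik proved that a graph of maximum degree $\Delta$ has treewidth at most $\Delta^{f(t,k)}$ if it has no $K_{t,t}$ subgraph and excludes a $k$-vertex planar graph as an induced minor.
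  Hickingbotham, Illingworth, Micek, and Walczak recently removed the assumption on $K_{t,t}$ by means of a theorem on asymptotic dimension.

  We give a short proof of both results.
  It uses neither sparsity theory, nor asymptotic dimension, nor Korhonen's grid theorem for graphs of bounded degree.
  The main step is that a connected part of a breadth-first search layer, once cut into pieces of size $\Delta^{O(1)}$, maps into a graph excluding a smaller induced minor.
\end{abstract}

\section{Introduction}\label{sec:intro}

Contracting edges in a subgraph of $G$ produces a \emph{minor} of $G$, and doing so in an induced subgraph produces an \emph{induced minor}.
By the Grid Minor theorem~\cite{RS86}, forbidding a planar minor bounds the treewidth.
Complete graphs show that forbidding a planar induced minor does not.
Korhonen proved that large degrees are the only obstacle.

\begin{theorem}[\cite{Korhonen23}]\label{thm:korhonen}
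  If some $k$-vertex planar graph is not an induced minor of $G$, then $\tw(G) \leq k^{O(1)} 2^{\Delta(G)^5}$.
\end{theorem}

The degree cannot be dropped from this bound, even in sparse graphs~\cite{Davies22,Pohoata14}.
Bonnet, Hodor, Korhonen, and Masa\v{r}\'ik made the dependence polynomial for graphs without large bicliques.

\begin{theorem}[{\cite[Theorem 2]{BHKM}}]\label{thm:main}
  For some function $f$, the following holds.
  If $G$ has no $K_{t,t}$ subgraph and some $k$-vertex planar graph is not an induced minor of $G$, then $\tw(G) \leq \Delta(G)^{f(t,k)}$.
\end{theorem}

They refine the bound to $k^{O(1)} \Delta(G)^{f(t,\ell)}$ when $G$ also excludes an $\ell$-vertex induced minor, planar or not~\cite[Theorem 3]{BHKM}.
Hickingbotham, Illingworth, Micek, and Walczak~\cite[Theorem 1.6]{HIMW} have since shown that Theorem~\ref{thm:main} holds with no assumption on bicliques.
We give a short proof of the following statement, which contains these three results.

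\begin{theorem}\label{thm:stronger}
  For some universal constant $c$, the following holds.
  If some $k$-vertex planar graph and some $\ell$-vertex graph are not induced minors of $G$, then $\tw(G) \leq k^c \Delta(G)^{c^\ell}$.
\end{theorem}

Call \emph{double star} the six-vertex tree with two adjacent vertices of degree~3.
If $G$ has no double star as a subgraph, the theorem follows quickly from the Grid Minor theorem.
Given disjoint small vertex sets, one round of sparsification destroys the double stars inside them and keeps the treewidth large (Section~\ref{sec:stars}).
An induction on $\ell$ shows that $2^\ell$ families of such sets catch every double star (Section~\ref{sec:cover}).
So $2^\ell$ rounds finish the proof (Section~\ref{sec:rounds}).

The earlier proofs pass through considerably more theory.
In~\cite{BHKM}, a theorem of Dvo\v{r}\'ak~\cite{Dvorak18}, built on one of K\"uhn and Osthus~\cite{KO04}, gives bounded expansion.
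A theorem of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO08} then gives a star coloring.
This guides a first series of sparsification rounds, after which Theorem~\ref{thm:korhonen}, proved by a second series, is applied.
In~\cite[Section 8.4]{HIMW}, an edge-coloring is derived from a bound on asymptotic dimension and passed to a lemma of~\cite{BHKM}, so both series remain.
Our proof has one series and uses none of these results.
It cites three theorems.
Two of them, the polynomial Grid Minor theorem and the degree-3 sparsifier of Chekuri and Chuzhoy, already underlie both earlier proofs.
The third is Haxell's elementary theorem on independent transversals.

Several ideas are borrowed.
The sparsification round (Lemma~\ref{lem:round}) is Korhonen's contraction--uncontraction technique~\cite{Korhonen23}, as abstracted in~\cite[Section 3]{BHKM}; we reprove it with a slightly stronger conclusion.
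Lemma~\ref{lem:nostar} is a variant of his lemma on sparsifiable graphs.
Induction through breadth-first search layers goes back to Wagner~\cite{Wagner64}, and iterated slicing to Klein, Plotkin, and Rao~\cite{KPR93}; see~\cite{AGMW10} for covers.
Independent transversals were used to obtain small components in~\cite{ADOV03}.
The results closest to Section~\ref{sec:cover} are Hickingbotham's theorem on layerings of bounded-degree graphs excluding an induced minor~\cite{Hickingbotham25}, which relies on Theorem~\ref{thm:korhonen}, and the edge-coloring with $2^{k}$ colors of~\cite[Theorem 8.11]{HIMW}.
The latter bounds the weak diameter of its clusters, whereas we only bound their size.
Our contribution is Lemma~\ref{lem:layer}, which exploits this slack, and the shorter route that it opens.
We were not able to consult the proof of the dimension bound in~\cite{HIMW}, so we cannot rule out that it shares ideas with Section~\ref{sec:cover}.

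Our exponent is exponential in $\ell$.
We do not address whether it can be made polynomial or constant, as asked in~\cite[Question 1]{BHKM}.

\section{Preliminaries}

Graphs are finite and simple, logarithms are binary, and $[m] := \{1,\ldots,m\}$.
We write $\Delta(G)$ for the maximum degree of $G$, $\tw(G)$ for its treewidth, and $w(G) := \tw(G)+1$.
If $\Delta(G) \leq \Delta$ and $d \geq 1$, each vertex has at most $\Delta^d$ other vertices within distance $d$.

A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph.
A \emph{model} of $H$ in $G$ is a family $(B_x)_{x \in V(H)}$ of disjoint connected \emph{branch sets} such that $G$ has an edge between $B_x$ and $B_y$ whenever $xy \in E(H)$.
It is \emph{induced} if no other two branch sets are joined by an edge.
Models witness minors, and induced models witness induced minors.
From now on, \emph{$G$ excludes $H$} means that $H$ is not an \emph{induced} minor of $G$.
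This property passes to the induced minors of $G$.

A \emph{$p$-packing} is a family of pairwise disjoint vertex sets, each of size at most $p$.
If a $p$-packing $\cP$ partitions $V(G)$ into connected sets, then $G/\cP$ is the graph obtained by contracting each of them to a vertex.
We have $\Delta(G/\cP) \leq p\,\Delta(G)$.
Expanding the parts in the bags of a tree-decomposition of $G/\cP$ shows that $w(G) \leq p\,w(G/\cP)$.

\section{Contraction--uncontraction and double stars}\label{sec:stars}

We use the polynomial Grid Minor theorem, combined with the fact that every $n$-vertex planar graph is a minor of a grid of side $O(n)$.

\begin{theorem}[\cite{CC16,RST94}]\label{thm:grid}
  There is a constant $\gamma$ such that, for every planar graph $J$ on $n \geq 2$ vertices, every graph $G$ with no $J$ minor satisfies $w(G) \leq n^\gamma$.
\end{theorem}

A \emph{double star of $G$} is a subgraph, not necessarily induced, isomorphic to the double star.

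\begin{lemma}\label{lem:nostar}
  If $G$ has no double star and excludes a $k$-vertex planar graph, then $w(G) \leq (15k)^\gamma$.
\end{lemma}
\begin{proof}
  Attach a new triangle at each vertex of the excluded graph.
  The resulting planar graph $H$ is also excluded by $G$.
  It has $3k$ vertices, at most $6k$ edges, and minimum degree at least~2.
  Subdivide each edge of $H$ twice to get a planar graph $J$ on at most $15k$ vertices.
  By Theorem~\ref{thm:grid}, it suffices to show that $G$ has no model of $J$.

  Suppose it has one.
  For each edge of $H$, pick an edge of $G$ between the branch sets of its two subdivision vertices.
  These edges form a matching $M$.
  For $x \in V(H)$, let $B_x$ be the union of the branch sets of $x$ and of its neighbors in $J$.
  Let $T_x$ be a minimal tree in $G[B_x]$ containing the ends of $M$ that lie in $B_x$.
  There are at least two such ends, and every leaf of $T_x$ is one of them.
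  Hence the graph $W$ formed by $M$ and the trees $T_x$ has minimum degree at least~2.

  The trees $T_x$ form a model of $H$, which cannot be induced.
  So $G$ has an edge $uv$ with $u \in V(T_x)$ and $v \in V(T_y)$, for some distinct nonadjacent $x,y \in V(H)$.
  No edge of $W$ joins $T_x$ to $T_y$.
  Thus $u$ and $v$ are nonadjacent in $W$.
  They also have no common neighbor in $W$, since it would lie in a third tree and be incident to two edges of $M$.
  Therefore $uv$, two edges of $W$ at $u$, and two edges of $W$ at $v$ form a double star, a contradiction.
\end{proof}

To destroy double stars, we use the sparsifier of Chekuri and Chuzhoy.

\begin{theorem}[\cite{CC15}]\label{thm:sparsifier}
  There is a constant $\delta \geq 1$ such that every nonempty graph $G$ has a subgraph $S$ with $\Delta(S) \leq 3$ and $w(G) \leq w(S) \log^\delta(4w(G))$.
\end{theorem}

\begin{lemma}\label{lem:round}
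  Let $p \geq 1$, and let $\cP$ be a $p$-packing in a nonempty graph $G$.
  Then $G$ has an induced subgraph $G'$ such that
  \begin{itemize}
  \item no double star of $G'$ lies within a member of $\cP$, and
  \item $w(G) \leq p\, w(G') \log^\delta(4w(G))$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Double stars are connected.
  So, splitting the members of $\cP$ into components and adding singletons, we may assume that $\cP$ partitions $V(G)$ into connected sets.
  Let $S$ be the subgraph of $G/\cP$ given by Theorem~\ref{thm:sparsifier}.
  For each edge $PQ$ of $S$, mark both ends of one edge of $G$ between $P$ and $Q$.
  Each part receives at most three marks.
  Shrink each $P \in \cP$ to a minimal connected subset $P'$ containing its marked vertices, and let $G'$ be induced by the union of the sets $P'$.

  As $S$ is a minor of $G'$, and $G/\cP$ is a minor of $G$, we get
  \[ w(G) \leq p\,w(G/\cP) \leq p\,w(S) \log^\delta(4w(G/\cP)) \leq p\,w(G') \log^\delta(4w(G)). \]
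  A double star of $G[P']$ would extend to a spanning tree of $G[P']$ with at least four leaves.
  One of them would be unmarked and could be removed, contrary to the minimality of $P'$.
\end{proof}

\section{Covering with constantly many packings}\label{sec:cover}

If $G$ has no $H$ minor, then a breadth-first search (BFS) layer beyond the root has no $H-v$ minor, because the earlier layers can play the role of $v$.
For induced minors this argument fails, as the earlier layers are also adjacent to branch sets that $v$ must avoid.
We repair it by cutting the layer into pieces, each with a private connection to the earlier layers that can be kept or deleted at will.
Haxell's theorem provides these connections.

\begin{theorem}[\cite{Haxell01}]\label{thm:haxell}
  Let $d \geq 1$.
  If the vertices of a graph of maximum degree at most $d$ are partitioned into sets of size at least $2d$, then some independent set contains one vertex from each of them.
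\end{theorem}

A \emph{$p$-map} from $G$ to $G^*$ is a function $V(G) \to V(G^*)$ that sends adjacent vertices to equal or adjacent vertices, and under which every vertex has at most $p$ preimages.

\begin{lemma}\label{lem:layer}
  Let $G$ exclude $H$, let $v \in V(H)$, and let $D \geq \max(2,\Delta(G))$ be an integer.
  Let $Y$ be a connected set of at least $D^5$ vertices, all at the same finite distance $i$ from a vertex $r$.
  Then there is a $D^{11}$-map from $G[Y]$ to a graph $G^*$ such that
  \begin{itemize}
  \item $\Delta(G^*) \leq D^{12}$, and
  \item $G^*$ excludes $H-v$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Take a maximal family $Q_1,\ldots,Q_m$ of disjoint connected subsets of $Y$ of size exactly $D^5$.
  Each component of $G[Y] - \bigcup_j Q_j$ has fewer than $D^5$ vertices and is adjacent to some $Q_j$; add it to one such set.
  This partitions $Y$ into connected sets $Y_j \supseteq Q_j$ with $|Y_j| \leq D^5 + D^6(D^5-1) < D^{11}$.

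  Form an auxiliary graph on $\bigcup_j Q_j$ by joining vertices at distance at most~4 in $G$.
  Its maximum degree is at most $D^4$, and $|Q_j| \geq 2D^4$.
  By Theorem~\ref{thm:haxell}, there are vertices $y_j \in Q_j$, for $j \in [m]$, pairwise at distance at least~5 in $G$.

  Since $|Y| \geq D^5$, we have $i \geq 5$.
  Let $y_j,a_j,b_j$ be the first three vertices of a shortest path from $y_j$ to $r$.
  The sets $X_j := Y_j \cup \{a_j\}$ are disjoint, connected, and of size at most $D^{11}$.
  Let $X$ be their union, and set $G^* := G[X]/\{X_1,\ldots,X_m\}$.
  Then $\Delta(G^*) \leq D^{12}$, and sending the vertices of $Y_j$ to $X_j$ defines a $D^{11}$-map from $G[Y]$ to $G^*$.

  Let $R$ be the set of vertices at distance at most $i-3$ from $r$.
  It is connected and has no neighbor in $X$.
  Each $b_j$ is at distance $i-2$ from $r$, so it has a neighbor in $R$ and none in $Y$.
  Nor is it adjacent to $a_{j'}$ for $j' \neq j$, as $y_j a_j b_j a_{j'} y_{j'}$ would be a path of length~4.
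  Hence $a_j$ is the only neighbor of $b_j$ in $X$.

  Consequently, for every $I \subseteq [m]$, the set $R \cup \{b_j : j \in I\}$ is connected, is disjoint from $X$, and is adjacent to $X_j$ exactly when $j \in I$.
  In other words, adding to $G^*$ one vertex with \emph{any} prescribed neighborhood yields an induced minor of $G$.
  If $G^*$ had an induced model of $H-v$, we could prescribe the union of the branch sets of the neighbors of $v$, and obtain $H$ as an induced minor of $G$.
\end{proof}

Call a connected set \emph{local} if it induces a subgraph of diameter at most~3.
The vertex set of a double star is local, and $p$-maps send local sets to local sets.
A list of packings \emph{covers} a set if that set is contained in a member of one of them.

\begin{lemma}\label{lem:cover}
  Let $G$ exclude an $\ell$-vertex graph $H$, let $\Delta \geq \max(2,\Delta(G))$ be an integer, and let $p := \Delta^{100^\ell}$.
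  Then some list of $2^\ell$ $p$-packings covers every local set of $G$.
\end{lemma}
\begin{proof}
  We use induction on $\ell$.
  If $\ell=1$, then $G$ is empty.
  Let $\ell \geq 2$ and $v \in V(H)$.
  Components can be treated separately, so assume that $G$ is connected.
  Fix a BFS tree with root $r$ and layers $L_0,L_1,\ldots$
  For $j \geq 0$, the $j$th \emph{slab} is $L_{3j} \cup \cdots \cup L_{3j+5}$.
  A local set lies within four consecutive layers, hence within a component of a slab.
  Slabs whose indices have the same parity are disjoint, so packings inside their components can be united.
  It thus suffices to find, inside each component $Z$ of each slab, $2^{\ell-1}$ $p$-packings covering the local subsets of $Z$.

  Say $Z$ lies in the $j$th slab.
  The BFS tree partitions $Z$ into subtrees rooted in $L_{3j}$, each with at most $\Delta^5+1 \leq \Delta^6$ vertices.
  Contract these subtrees in $G[L_0 \cup \cdots \cup L_{3j-1} \cup Z]$.
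  The resulting graph excludes $H$ and has maximum degree at most $D := \Delta^7$.
  In it, $Z$ has become a connected set $Y$ whose vertices are all at distance $3j$ from the root.

  If $|Y| < D^5$, then $|Z| \leq \Delta^{41} \leq p$, and we take every packing to be $\{Z\}$.
  Otherwise we compose the contraction with the map of Lemma~\ref{lem:layer}.
  As $\Delta^6 D^{11} = \Delta^{83}$, this gives a $\Delta^{83}$-map $\varphi$ from $G[Z]$ to a graph $G^*$ that excludes $H-v$ and has maximum degree at most $D^{12} = \Delta^{84}$.
  By induction, the local sets of $G^*$ are covered by $2^{\ell-1}$ packings with members of size at most $\Delta^{84 \cdot 100^{\ell-1}}$.
  Replace each member by its preimage under $\varphi$.
  The resulting packings cover the local subsets of $Z$, and their members have size at most $\Delta^{83 + 84 \cdot 100^{\ell-1}} \leq p$.
\end{proof}

\section{A single series of sparsification rounds}\label{sec:rounds}

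It remains to spend one round on each packing.

\begin{restated}
  For some universal constant $c$, the following holds.
  If some $k$-vertex planar graph and some $\ell$-vertex graph are not induced minors of $G$, then $\tw(G) \leq k^c \Delta(G)^{c^\ell}$.
\end{restated}
\begin{proof}
  Let $\Delta := \Delta(G)$.
  If $\Delta \leq 1$, then $\tw(G) \leq \Delta$, so assume $\Delta \geq 2$.
  Set $w := w(G)$, $q := 2^\ell$, and $p := \Delta^{100^\ell}$.
  Let $\cP_1,\ldots,\cP_q$ be the packings of Lemma~\ref{lem:cover}.
  Starting from $G_0 := G$, obtain $G_i$ by applying Lemma~\ref{lem:round} to $G_{i-1}$ and the restriction of $\cP_i$ to $V(G_{i-1})$.

  Every double star of $G$ lies within a member of some $\cP_i$, and is then absent from $G_i$.
  So $G_q$ has no double star, and $w(G_q) \leq (15k)^\gamma$ by Lemma~\ref{lem:nostar}.
  Multiplying the losses of the $q$ rounds gives
  \[ w \leq (15k)^\gamma\, p^q \log^{\delta q}(4w). \]
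  The inequality $\log x \leq m\,x^{1/m}$, with $m := 2\delta q$, yields $\log^{\delta q}(4w) \leq 2(2\delta q)^{\delta q}\sqrt{w}$.
  Dividing by $\sqrt w$ and squaring, we conclude that
  \[ w \leq 4\,(2\delta q)^{2\delta q}\,(15k)^{2\gamma}\, p^{2q} \leq k^{2\gamma} \Delta^{2^{O(\ell)}}, \]
  where the last step uses $\Delta \geq 2$.
\end{proof}

Theorem~\ref{thm:main} is the case $\ell = k$.
Since $k^c \leq \Delta^{ck}$ for $\Delta \geq 2$, it holds with $f(t,k) := \lceil ck + c^k \rceil$, whatever the value of $t$.

\begin{thebibliography}{99}

\bibitem{AGMW10}
Ittai Abraham, Cyril Gavoille, Dahlia Malkhi, and Udi Wieder.
Strong-diameter decompositions of minor free graphs.
\emph{Theory Comput. Syst.}, 47(4):837--855, 2010.

\bibitem{ADOV03}
Noga Alon, Guoli Ding, Bogdan Oporowski, and Dirk Vertigan.
Partitioning into graphs with only small components.
\emph{J. Combin. Theory Ser. B}, 87(2):231--243, 2003.

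\bibitem{BHKM}
\'Edouard Bonnet, J\k{e}drzej Hodor, Tuukka Korhonen, and Tom\'a\v{s} Masa\v{r}\'ik.
Treewidth is polynomial in maximum degree on weakly sparse graphs excluding a planar induced minor.
arXiv:2312.07962, 2023.

\bibitem{CC15}
Chandra Chekuri and Julia Chuzhoy.
Degree-3 treewidth sparsifiers.
In \emph{SODA 2015}, pages 242--255, 2015.

\bibitem{CC16}
Chandra Chekuri and Julia Chuzhoy.
Polynomial bounds for the grid-minor theorem.
\emph{J. ACM}, 63(5):40, 2016.

\bibitem{Davies22}
James Davies.
In \emph{Oberwolfach Report 1/2022}. doi:10.4171/OWR/2022/1.

\bibitem{Dvorak18}
Zden\v{e}k Dvo\v{r}\'ak.
Induced subdivisions and bounded expansion.
\emph{European J. Combin.}, 69:143--148, 2018.

\bibitem{Haxell01}
Penny E. Haxell.
A note on vertex list colouring.
\emph{Combin. Probab. Comput.}, 10(4):345--347, 2001.

\bibitem{Hickingbotham25}
Robert Hickingbotham.
Induced minors, asymptotic dimension, and Baker's technique.
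arXiv:2508.06190, 2025.

\bibitem{HIMW}
Robert Hickingbotham, Freddie Illingworth, Piotr Micek, and Bartosz Walczak.
Asymptotic dimension of graphs excluding an induced or fat minor.
arXiv:2610.22495, 2026.

\bibitem{KPR93}
Philip Klein, Serge A. Plotkin, and Satish Rao.
Excluded minors, network decomposition, and multicommodity flow.
In \emph{STOC 1993}, pages 682--690, 1993.

\bibitem{Korhonen23}
Tuukka Korhonen.
Grid induced minor theorem for graphs of small degree.
\emph{J. Combin. Theory Ser. B}, 160:206--214, 2023.

\bibitem{KO04}
Daniela K\"uhn and Deryk Osthus.
Induced subdivisions in $K_{s,s}$-free graphs of large average degree.
\emph{Combinatorica}, 24(2):287--304, 2004.

\bibitem{NO08}
Jaroslav Ne\v{s}et\v{r}il and Patrice Ossona de Mendez.
Grad and classes with bounded expansion I. Decompositions.
\emph{European J. Combin.}, 29(3):760--776, 2008.

\bibitem{Pohoata14}
Andrei Cosmin Pohoata.
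\emph{Unavoidable induced subgraphs of large graphs}.
Senior thesis, Princeton University, 2014.

\bibitem{RS86}
Neil Robertson and Paul D. Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Combin. Theory Ser. B}, 41(1):92--114, 1986.

\bibitem{RST94}
Neil Robertson, Paul D. Seymour, and Robin Thomas.
Quickly excluding a planar graph.
\emph{J. Combin. Theory Ser. B}, 62(2):323--348, 1994.

\bibitem{Wagner64}
Klaus Wagner.
Beweis einer Abschw\"achung der Hadwiger-Vermutung.
\emph{Math. Ann.}, 153:139--141, 1964.

\end{thebibliography}

\end{document}
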